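\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{\textsc{Box Crossing for Critical Percolation on Square Tilings of Unbounded Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract:} Color the tiles of a tiling by squares blue or yellow by fair coin tosses. Benjamini conjectured that a square is then crossed with probability bounded below by an absolute constant. We prove a uniform bound of this kind for all tilings satisfying a weak porosity condition: near each tile, the tiles that are $2^j$ times smaller occupy a fraction $O(j^{-3})$ of the area. No symmetry or periodicity is assumed, and neither the degrees nor the number of length scales need be bounded. The main step holds for every tiling. It is a Bessel inequality in which a tile is charged for the number of crossings of its surroundings, and not for its degree. The conjecture without porosity is not settled here.

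{\bf Keywords:} Universality, Critical percolation, Box crossing, Square tilings.
\end{quote}

\section{Introduction}
\subsection{Introductory Remarks}

Smirnov's proof of Cardy's formula \cite{Smir} depends on exact properties of the triangular lattice. Chayes and Lei \cite{CL} carried it over to a family of locally correlated models. Among the limitations of their work they singled out the rigid periodic arrangement that their models required. Their color--switching identities did not use this arrangement, but the Russo--Seymour--Welsh (RSW) bounds on crossing probabilities did.

Cardy's formula has since been established for bond percolation on the square lattice \cite{OAI2} and for Poisson--Voronoi percolation \cite{OAI1}. Most proofs of RSW bounds, however, still rest on a symmetry of the law \cite{KST} or on the star--triangle relation \cite{GM}. For fair site percolation, Benjamini \cite{Ben} proposed that nothing of the sort is needed once the graph is drawn as a tiling by squares. This is a natural drawing, since by Schramm's theorem \cite{Sch} every triangulated quadrilateral has one, up to degeneracies.

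\medskip\noindent
{\bf Conjecture} (Benjamini). \emph{There is $c>0$ such that, for every finite tiling of the unit square by squares with no four meeting at a point, a fair coloring has a blue crossing with probability at least $c$.}
\medskip

Peled \cite{Peled} obtained results of this type when one color has probability close to one. At probability $\frac12$ the closest work is that of Li \cite{Li}. He bounds crossing probabilities by electrical energies and thereby settles several conjectures for triangulations of bounded degree. On a square tiling, the energy of the coordinate function charges a tile of side $R$ with $d$ much smaller neighbors about $dR^2$, while the conjecture allows only $R^2$. The discrepancy is unbounded already for tilings that resemble the Sierpi\'nski carpet.

We remove the dependence on degrees for a large class of tilings that includes these. Our hypothesis says only that the area near a tile is not spread too thinly over much smaller scales. We have not been able to remove it, and we do not identify a scaling limit.

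\subsection{Background and the Orthogonality Identity}

We start from an identity in \cite{OAI1}, which descends from the color switching of \cite{ADA,Smir}. On any triangulation it attaches a vector $Z_t$ to each triangle $t$, and these vectors are exactly orthogonal. Their coordinates are indexed by what we call \emph{hulls}. Increments of a crossing observable $u$ are inner products of the $Z_t$ with one fixed vector, so Bessel's inequality bounds the Dirichlet energy of $u$.

The oscillation of $u$ around a tile is measured by a sum of up to $d$ of the $Z_t$, whose squared norm can be $d$. We replace this sum by a much shorter vector. First we discard the hulls that stay close to the tile. The remaining hulls may still touch the tile very often, so we average over their routes along its boundary. Averaging over local routes is in the spirit of the path designates of \cite{CL}, and we borrow the word.

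For well separated tiles these operations preserve orthogonality exactly. Two color--switching arguments then bound the new squared norm by $m\log^2m$, where $m$ is a local mean crossing number. A Vitali covering passes from separated tiles to all tiles, and porosity closes the resulting inequality for $m$.

\section{Square Tiling Problems}
\subsection{Setup, Definitions and the Model}

A \emph{tiling} is a finite family of closed axis--parallel squares, called \emph{tiles}, that cover a rectangle $U_0$. The tiles have disjoint interiors, and no four meet at a point. We write $R_v$ for the side of the tile $v$, and $rv$ for the concentric square of side $rR_v$. Tiles are colored blue or yellow, independently and with probability $\frac12$.

Let $U\subset U_0$ be an axis--parallel rectangle of width $W$ and height $H$. Consider the tiles that meet its interior, and call two of them adjacent if they share a segment in $U$. A \emph{horizontal crossing} is a path of such tiles, all of one color, joining the vertical sides of $U$. Let $M(U)$ be the largest number of horizontal crossings with no tile in common. Vertical crossings are defined in the same way.

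\begin{defn}\label{porous}
Let $0<\alpha\le\frac1{10}$. A tiling is \emph{$\alpha$--porous} if the following holds for every tile $v$ and every integer $j\ge1$. The tiles of side less than $2^{-j}R_v$ that meet $(1+\alpha)v$ have total area at most $\alpha^{-1}j^{-3}R_v^2$.
\end{defn}

\begin{ex}
Fix $k\ge 2$ and start from the unit square. At each step, cut some unfrozen square into squares whose sides are at least $1/k$ of its own, and freeze at least one of the pieces. The choices may be made arbitrarily, and the process may stop at any time.

Every tiling obtained in this way is $\alpha(k)$--porous. Indeed, the tiles smaller than $v$ that meet $2v$ descend from boundedly many squares of side between $R_v/k$ and $R_v$. Each further generation freezes a fraction at least $k^{-2}$ of the area that is cut, so the area in Definition \ref{porous} decays exponentially in $j$. On the other hand, the degree of a tile can grow exponentially with the number of generations.
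\end{ex}

\subsection{Statement of Main Theorem}

\begin{thm}\label{main}
For each $\alpha$ there is $C<\infty$ such that, for every $\alpha$--porous tiling and every rectangle $U\subset U_0$ of width $W$ and height $H$,
\[
\E M(U)\le C\,(1+H/W),\qquad
\PP(U\text{ has a blue vertical crossing})\ge 2^{-C(1+H/W)} .
\]
In particular, Benjamini's bound holds for $\alpha$--porous tilings, with a constant depending only on $\alpha$.
\end{thm}

\begin{cor}\label{plane}
On a locally finite $\alpha$--porous tiling of the plane, every annulus $2Q\setminus Q$, with $Q$ an axis--parallel square, contains a blue circuit around $Q$ with probability at least $c(\alpha)>0$. Almost surely neither color has an infinite cluster.
\end{cor}

From now on $\alpha$ is fixed, and $C$ denotes constants that depend only on $\alpha$. Porosity will not be used until Section \ref{end}.

For a tile $v$, let $N\subset N'\subset N''$ be the interiors of $(1+\frac\alpha3)v$, $(1+\frac{2\alpha}3)v$ and $(1+\alpha)v$. Each of the annuli $N\setminus v$ and $N''\setminus N'$ is covered by four rectangles of thickness $\alpha R_v/6$. Intersect these eight rectangles with $U_0$, and discard any that lose thickness. Let $m_v$ be $2$ plus the sum, over these rectangles, of the expected largest number of disjoint crossings across the thickness.

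\section{Hulls and Hull Designates}
\subsection{Hulls}

Throughout this section we fix $U$ and assume that no tile meets both of its vertical sides. The \emph{cells} are the tiles cut down to $U$, together with three more:
\begin{itemize}
\item a square $\mathcal A$ of side $W$ placed on top of $U$;
\item a square $\mathcal B$ of side $W$ placed below $U$;
\item the rest $\mathcal S$ of the sphere.
\end{itemize}
The new cells also receive independent fair colors. The cell boundaries form a trivalent graph $\Gamma$, dual to a simple triangulation. The symbol $\partial v$ refers to the boundary of the cell.

The edges that separate different colors form a uniformly distributed even subgraph $\omega$ of $\Gamma$, which is a disjoint union of circuits. A cell is \emph{adjacent} to a path if one of its edges lies on the path. If $D$ is a circuit, or an arc of a circuit, and is adjacent to $n$ cells, then
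\[
\pi(D):=\PP(D\subset\omega)=2^{1-n}.
\]

\begin{defn}
A \emph{hull} is a pair $(L,V)$, where $L$ is a circuit of $\Gamma$ and $V$ is a connected component of $\Gamma\setminus L$. Here all points of $L$, including its vertices, are removed. For functions on hulls put
\[
\langle f,g\rangle=\sum_{(L,V)}\pi(L)f(L,V)\overline{g(L,V)} .
\]
For an edge $e$, let $H_e(L,V)$ be the indicator that $V$ contains the interior of $e$. If the vertex $t$ has edges $e_0,e_1,e_2$ in counterclockwise order, put $Z_t=\sum_j\exp(2\pi ij/3)H_{e_j}$.
\end{defn}

Thus $Z_t(L,V)$ vanishes unless $t\in L$ and the third edge at $t$ lies in $V$. We quote the following result, which is also proved in \cite[Proposition 2.1]{Li}.

\begin{lemma}[{\cite[Proposition 2.2]{OAI1}}]\label{orth}
On the dual of any finite simple triangulation of the sphere, $\langle Z_s,Z_t\rangle=0$ whenever $s\ne t$.
\end{lemma}

Let $\Phi(L,V)$ be the indicator that $L$ is adjacent to neither $\mathcal A$ nor $\mathcal B$, and that $V$ contains $\partial\mathcal A$ but not $\partial\mathcal B$. Put
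\[
\sigma=\|\Phi\|^2,\qquad u(e)=\langle H_e,\Phi\rangle,\qquad
\osc_v=\max_{e,e'\subset\partial v}|u(e)-u(e')| .
\]
Then $u=\sigma$ on $\partial\mathcal A$ and $u=0$ on $\partial\mathcal B$.

\begin{lemma}\label{Phi}
We have $\osc_v\le2$ for every tile $v$, and $\E M(U)\le8\sigma+2$.
\end{lemma}
\begin{proof}
If $\Phi(L,V)=1$, then $L$ is adjacent to $\mathcal S$ along both vertical sides of $U$. The circuits of $\omega$ with this property enclose disjoint regions, each joining these two sides. A tile is therefore adjacent to at most two of them. Only those two can contribute to $u(e)-u(e')$, and each contributes through a single hull.

Next take the $M(U)$ ordered crossings of Lemma \ref{basic}(a). Suppose that one of them differs in color from $\mathcal S$, while both of its neighbors in the sequence agree with $\mathcal S$. Then the outer boundary of its cluster carries a hull with $\Phi=1$, and different crossings give different hulls. Hence $\sigma\ge(\E M(U)-2)/8$.
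\end{proof}

\subsection{Hull Designates}

Fix a tile $v$ that meets the interior of $U$ and has $R_v\le W/10$. Every cell meets $N''$ in a convex set. A cell meeting $N$ is called \emph{small} if it lies in $N'$, and \emph{big} otherwise. There are at most $C$ big cells. A hull $(L,V)$ is \emph{far} if neither $L$ nor $V$ is contained in $N''$.

Consider a circuit $L$ that is adjacent to $v$ and leaves $N''$. Orient it with $v$ on the right. We call its right side yellow and its left side blue.

The parts of $L$ off $\partial v$ are its \emph{excursions}. Each excursion, together with the arc of $\partial v$ between its ends, bounds a disk on the yellow side. These disks and $v$ make up the yellow side. Since $L$ leaves $N''$, the disk of an excursion contained in $N$ also lies in $N$, and likewise for $N''$. An excursion is \emph{short} if it lies in $N$, and \emph{long} otherwise.

Deleting the long excursions leaves arcs that we call \emph{chains}. A chain is a sequence of \emph{steps}, each of which is an edge of $\partial v$ or a short excursion. Its first and last steps are edges of $\partial v$. The arc of $\partial v$ over which it runs is its \emph{base}.

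The edge leaving $\partial v$ at a vertex $z$ is the \emph{spoke} at $z$. If the other two edges at $z$ belong to $L$, then $z$ is a \emph{contact} of the hull that contains the spoke. This hull lies on the blue side.

The \emph{walls} of $L$ are the following sets of cells:
\begin{itemize}
\item each big cell, on its own;
\item for each component $\delta$ of the intersection of a long excursion with $N''$, the set of small cells adjacent to $\delta$, if it is nonempty.
\end{itemize}
A path \emph{visits} a wall if it is adjacent to one of its cells. The first and last steps of a chain always visit a wall, because each shares its blue cell with a long excursion.

Let $X$ be one plus the sum, over the annuli $N\setminus v$ and $N''\setminus N'$, of the largest number of disjoint arcs of $\omega$ that cross the annulus. The circuits of $\omega$ have, in total, at most $X$ long excursions and at most $CX$ walls. By Lemma \ref{basic},
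\begin{equation}\label{mom}
\E X\le Cm_v,\qquad \E X^4\le Cm_v^4 .
\end{equation}

\begin{lemma}\label{planar}
\emph{(i)} Let $\gamma\ne\gamma'$ be chains of $L$. No arc in $N$ can join the interiors of their bases while avoiding both the interior of $v$ and the closure of $L\setminus(\gamma\cup\gamma')$. In particular, $v$ is the only cell adjacent to both chains.

\emph{(ii)} Let $z\in\gamma$ be a contact of a far hull. Then $\gamma$ visits no wall both before and after $z$. Also, no cell other than $v$ is adjacent to $\gamma$ both before and after $z$.
\end{lemma}
\begin{proof}
(i) Closing such an arc through $v$ gives a closed curve in $N$ that separates the two components of $L\setminus(\gamma\cup\gamma')$. This is impossible, because both components leave $N$.

(ii) Otherwise the two points of $\gamma$ can be joined on the blue side, inside $N''$. The connection runs either through one cell, or through two cells and the arc $\delta$ of a wall. Together with part of $\gamma$ it cuts off a disk that contains the spoke at $z$ and whose boundary meets $\Gamma$ only in $L$. As $L$ leaves $N''$, this disk lies in $N''$. So the hull is not far.
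\end{proof}

\begin{defn}
Choose two steps of a chain $\gamma$ of $L$. The first must visit some wall for the first time along $\gamma$. The second must come later and visit some wall for the last time. Write $\gamma=\gamma^-\tau\gamma^+$, where $\tau$ is the part strictly between the two steps; it may be a single vertex.

The path $D$ obtained by erasing $\tau$ from $L$ is a \emph{designate}. We write $I_D$ for the closed base of $\tau$. A wall is \emph{left} if $\gamma^-$ visits it, and \emph{right} if $\gamma^+$ does.

A \emph{completion} of $D$ is a path $\tau$ such that $D\cup\tau$ is a circuit. It is \emph{admissible} if it lies in $N$ and visits only left and right walls. Let $p_D$ be the conditional probability, given $D\subset\omega$, that the completion present in $\omega$ is admissible.
\end{defn}

Cells not adjacent to $D$ will be called \emph{free}. Every free cell adjacent to an admissible completion is small. In particular, all admissible completions give circuits adjacent to the same big cells.

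\begin{lemma}\label{invar}
Let $\tau$ be an admissible completion of $D$. Let each of $x,y\in\Gamma\setminus D$ lie either outside $N''$ or on the spoke of a contact in another chain. Then $x$ and $y$ are connected in $\Gamma\setminus(D\cup\tau)$ if and only if they are connected in $\Gamma\setminus D$.
\end{lemma}
\begin{proof}
A point on a spoke may be taken very close to its contact. Suppose that $L=D\cup\tau$ separates $x$ from $y$. By planar duality there is a closed curve that meets $\Gamma$ only in $L$ and has different winding numbers mod $2$ about $x$ and $y$.

Consider a passage of this curve through $\tau$ and the free cells adjacent to $\tau$. It lies in $N''$. Each of its ends is an endpoint of $\tau$, or lies in $N$ and in a cell adjacent to both $\tau$ and $D$. By Lemma \ref{planar}(i), such a cell is $v$, or is adjacent to $\gamma^\pm$, or belongs to a left or right wall.

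In each case the end can be joined to $v$ inside $N''$ by a route that meets $\Gamma$ only in $D$. The route follows the arc $\delta$ of the wall if necessary, and then $\gamma^\pm$. Replace the passage by the two routes from its ends.

The passage and its replacement together form a closed curve in $N''$. This curve meets $L\setminus\gamma$ only along arcs $\delta$, which it enters and leaves on the blue side, so it can be pushed off $L\setminus\gamma$. The set $L\setminus\gamma$ is connected, leaves $N''$, and contains the other chains. Hence this curve does not wind about $x$ or $y$.

After all passages have been replaced, we have a curve showing that $D$ separates $x$ from $y$. The converse is trivial.
\end{proof}

Let $c\ne\emptyset$ be the part outside $N''$ of a component of $\Gamma\setminus D$. By Lemma \ref{invar}, each admissible $\tau$ determines exactly one hull $(D\cup\tau,V)$ with $V\setminus N''=c$. We call the set of these hulls the \emph{class} $K=(D,c)$. Its total weight is $\pi(D)p_D$.

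Fix an arc $J$ of $\partial v$. For a hull in $K$, let $n_K$ be the number of its contacts in $J\cap I_D$, and set $n_K=0$ off $K$. Let $\bar n_K$ be the $\pi$--weighted average of $n_K$ over $K$, and put $\bar n_D=\sum_c\bar n_{(D,c)}$. Call $K$ or $D$ \emph{active} if the corresponding average is positive.

\begin{lemma}\label{count}
\emph{(i)} On a far hull, $\sum_Kn_K$ is the number of its contacts in $J$.

\emph{(ii)} A given hull belongs to at most $C$ active classes whose erased part lies in a given chain.

\emph{(iii)} We have $\sum_{D\ \mathrm{active}}\pi(D)p_D\le Cm_v$ and $\sum_D\pi(D)\le Cm_v^4$.
\end{lemma}
\begin{proof}
(i) Given a contact $z$, choose the last step before $z$ that makes a first visit to a wall. Choose also the first step after $z$ that makes a last visit. This gives a designate with $z\in I_D$, and the erased part is admissible.

Conversely, suppose that $z\in I_D$ and that the erased part is admissible. By Lemma \ref{planar}(ii), the walls visited before $z$ are exactly the left ones, and those visited after $z$ are exactly the right ones. So $D$ is the designate just constructed.

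(ii) By Lemma \ref{planar}(ii), an active class divides the walls visited by the chain into disjoint sets of left and right walls. This division determines $D$. It suffices to show that only big cells can change sides.

Suppose that the wall of an arc $\delta$ is left for $(D_1,c)$ and right for $(D_2,c)$. Starting from $\partial v$, follow the first step that visits this wall, and then cross a cell to $\delta$. Do the same with the last such step. We obtain two crosscuts of the disk bounded by $L\setminus\gamma$ and the base of $\gamma$. They meet $\Gamma$ only in $D_1$ and $D_2$ respectively.

Since both classes are active, $c$ lies beyond the first crosscut and before the second. The region between the crosscuts lies in $N''$. This contradicts $c\ne\emptyset$.

(iii) The first sum is the expected number of active designates that occur in $\omega$ with an admissible completion. For a given circuit, such a designate is determined by its step that ends $\gamma^-$. It is therefore determined by a pair consisting of a chain and a wall visited by that chain.

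At most $CX$ such pairs involve big cells. For each circuit, the remaining pairs are the edges of a simple planar graph on the chains and the arcs $\delta$, by Lemma \ref{planar}(i). So there are at most $CX$ pairs in all.

The second sum is the expected number of designates that occur in $\omega$ with any completion. Such a designate is determined by the long excursion preceding $\gamma^-$, the long excursion following $\gamma^+$, and two walls. There are at most $CX^4$ choices. Now use \eqref{mom}.
\end{proof}

\subsection{Color--Switching Lemmas}

The number of contacts of a hull can be very large. The next two lemmas control its averages.

\begin{lemma}\label{log}
If $p_D>0$, then $\bar n_D\le C\log(2/p_D)$.
\end{lemma}
\begin{proof}
Condition on $D\subset\omega$ and on $v$ being yellow. The free cells keep their independent fair colors. Introduce three sets of cells:
\begin{itemize}
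\item $\mathcal F$ is the union of the walls that are neither left nor right;
\item $\mathcal L$ consists of the cells other than $v$ that lie in a left wall or are adjacent to $\gamma^-$;
\item $\mathcal R$ is defined in the same way with right walls and $\gamma^+$.
\end{itemize}
The cells across the edges of $I_D$ are the \emph{petals}. Yellow clusters will always be taken with $v$ removed.

For a vertex $z\in I_D$, let $A_z$ be the following event. No petal before $z$ is in $\mathcal F\cup\mathcal R$. Moreover, every yellow cluster containing such a petal lies in $N$, and neither contains nor borders a cell of $\mathcal F\cup\mathcal R$. Define $B_z$ in the same way, using the petals after $z$ and the set $\mathcal F\cup\mathcal L$.

Both events are increasing in blue. The probability $a(z)=\PP(A_z)$ is nonincreasing in $z$, and $b(z)=\PP(B_z)$ is nondecreasing. On $A_z\cap B_z$ the completion is admissible. Harris' inequality \cite{Harris} therefore gives
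\begin{equation}\label{ab}
a(z)b(z)\le p_D .
\end{equation}

Let $G_z$ be the event that the completion is admissible and that $z$ is a contact of a far hull. Then $p_D\bar n_D\le\sum_z\PP(G_z)$, and the two ends of $I_D$ contribute at most $2p_D$.

For any other $z$, split the completion at $z$ into $\tau^-$ and $\tau^+$. By Lemma \ref{planar}(ii), on $G_z$ the path $\tau^-$ is adjacent to no cell of $\mathcal F\cup\mathcal R$, and $\tau^+$ is adjacent to no cell of $\mathcal F\cup\mathcal L$. The two paths have no adjacent cell in common except $v$.

Now reverse the color of every free cell that is neither adjacent to $\tau^-$ nor enclosed by one of its excursions. This leaves $\tau^-$ unchanged, so it is injective and measure preserving on $G_z$. The resulting coloring $\xi$ has three properties.
\begin{enumerate}
\item It belongs to $A_z$.
\item The coloring $-\xi$, obtained by reversing all free cells of $\xi$, belongs to $B_z$.
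\item It belongs to no $A_{z'}$ with $z'$ after $z$.
\end{enumerate}
To see the third, follow the blue side of $\tau^+$ from the petal just after $z$ until it first reaches a cell adjacent to $D$. That cell is in $\mathcal R$, and all the earlier cells are yellow in $\xi$.

By properties 1 and 3, the images of the different events $G_z$ are disjoint. For $z$ between $z_1$ and $z_2$, they lie in $\{\xi\in A_{z_1}\}\cap\{-\xi\in B_{z_2}\}$. The first of these events is increasing and the second is decreasing. By Harris' inequality, these $z$ contribute at most $a(z_1)b(z_2)$ in total.

If $a(z_2)\ge a(z_1)/2$, this is at most $2p_D$ by \eqref{ab}. The vertices with $a(z)>p_D$ split into at most $1+\log_2(1/p_D)$ intervals of this kind. The remaining vertices form one interval, which contributes at most $p_D$.
\end{proof}

\begin{lemma}\label{two}
The $\pi$--weighted sum, over far hulls, of the number of ordered pairs of their contacts on different chains is at most $2\E X$.
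\end{lemma}
\begin{proof}
Fix two vertices $z,z'$ of $\partial v$ and an arc of $\partial v$ joining them. Suppose that $L\subset\omega$, and that $z,z'$ are contacts of a far hull $(L,V)$ lying on different chains. Choose a path $\rho$ in $V$ from $z$ to $z'$ by a rule that depends only on $L$.

The symmetric difference $\omega\triangle\rho$ contains $L$. It also contains a path in $V$ joining the two spokes, and this path leaves $N$ by Lemma \ref{planar}(i). Taking a further symmetric difference with the fixed arc gives an even subgraph $\omega'$. In $\omega'$ the same path is a long excursion with ends $z,z'$.

From $\omega'$ we can recover $\omega\triangle\rho$, then $L$, then $\rho$, and finally $\omega$. So the map $\omega\mapsto\omega'$ is injective. Since the measure is uniform, summing over $z,z'$ proves the lemma.
\end{proof}

\section{Crossing Estimates}
\subsection{A Bessel Inequality for Separated Tiles}

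We keep the notation of Section 3. Call a family of tiles \emph{separated} if the closed squares $(1+\alpha)v$ are pairwise disjoint.

\begin{prop}\label{bessel}
For every separated family $A$ of tiles that meet the interior of $U$ and have side at most $W/10$,
\[
\sum_{v\in A}\frac{\osc_v^2}{m_v\log^2m_v}\le C\sigma .
\]
\end{prop}
\begin{proof}
For $v\in A$, let $J$ be the arc of $\partial v$ between two edges that realize $\osc_v$. Put $Y_v=\sum_{t\in J}Z_t$, numbering the spoke at each $t$ as $e_0$. The imaginary part of this sum telescopes, so
\begin{equation}\label{tele}
|\langle Y_v,\Phi\rangle|\ge\tfrac{\sqrt3}2\osc_v .
\end{equation}
By Lemma \ref{orth}, the vectors $Y_v$ are pairwise orthogonal.

Any hull on which $Y_v$ and another $Y_w$ are both nonzero is far for both tiles. Any hull with $\Phi=1$ is far for every tile of $A$. We may therefore restrict each $Y_v$ to far hulls without changing these inner products.

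By Lemma \ref{count}(i), the restriction equals $Y_v'+\sum_Kn_K$, where $Y_v'$ is its part on the yellow side. Define
\[
\widetilde Y_v=Y_v'+\sum_K\bar n_K\mathbf 1_K .
\]
We show that these vectors have the same inner products with $\Phi$ and with each other as the $Y_v$ do. Then we bound their norms.

\medskip\noindent
\emph{Step 1: functions constant on classes.} If $f$ is constant on a class $K$, then $\langle n_K,f\rangle=\langle\bar n_K\mathbf 1_K,f\rangle$. The hulls in $K$ have the same edges outside $N$, the same adjacent big cells, and the same set $V\setminus N''$. These data determine $\Phi$. Hence
\[
\langle\widetilde Y_v,\Phi\rangle=\langle Y_v,\Phi\rangle .
\]
The same data determine $Y_w$ for every other $w\in A$. If $K=(D,c)$ is active, then $c$ meets $\partial N''$, so every hull in $K$ is far for $w$. Thus $Y_w'$ is also constant on each active class of $v$.

\medskip\noindent
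\emph{Step 2: two erased parts.} Consider the terms of $\sum_{K,K'}\langle n_K,n_{K'}\rangle$ in either of two situations:
\begin{itemize}
\item $K$ and $K'$ belong to different tiles of $A$;
\item they belong to the same tile, and their erased parts $\tau,\tau'$ lie in different chains.
\end{itemize}
We claim that the sum of these terms is unchanged when each $n_K$ is replaced by $\bar n_K\mathbf 1_K$.

Group the terms according to what remains of $L$ when both $\tau$ and $\tau'$ are erased, and according to the part of $V$ outside the one or two squares $N''$ involved. For active classes this part is nonempty, as in Step 1.

Changing $\tau$ does not alter the walls or the admissibility conditions for $\tau'$, and vice versa. Admissible $\tau$ and $\tau'$ are disjoint, and any cell adjacent to both is already adjacent to the remaining part of $L$. For different tiles, this holds because free cells adjacent to a completion are small. For the same tile, it follows from Lemma \ref{planar}(i).

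Within a group, then, $(\tau,\tau')$ ranges over a product set and $\pi(L)$ is a product weight. By Lemma \ref{invar}, the count $n_K$ depends only on $\tau$, and $n_{K'}$ depends only on $\tau'$. Before and after the replacement, the sum over the group is its total weight times $\bar n_K\bar n_{K'}$. This proves the claim.

Together with Step 1, the claim gives
\[
\langle\widetilde Y_v,\widetilde Y_w\rangle=\langle Y_v,Y_w\rangle=0\qquad(v\ne w).
\]

\medskip\noindent
\emph{Step 3: the norm.} Write $m=m_v$. A hull on the yellow side lies in the disk of a single excursion. It can contribute to $Y_v'$ only at the two ends of that excursion, and only if it contains the arc of $\partial v$ between them. If the hull is far, the excursion is long. Hence $\|Y_v'\|^2\le4\E X$.

Now expand $\|\sum_K\bar n_K\mathbf 1_K\|^2$. By Step 2 and Lemma \ref{two}, the terms coming from different chains total at most $2\E X$. By Lemma \ref{count}(ii), Cauchy--Schwarz and Lemma \ref{log}, the other terms total at most
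\[
C\sum_D\pi(D)\,p_D\,\bar n_D^2\ \le\ C\sum_{D\ \mathrm{active}}\pi(D)\,p_D\log^2(2/p_D).
\]
We apply Lemma \ref{count}(iii) to two ranges of $p_D$.
\begin{itemize}
\item The designates with $p_D\ge m^{-8}$ contribute at most $Cm\log^2m$.
\item For the others, $p_D\log^2(2/p_D)\le C\sqrt{p_D}\le Cm^{-4}$, so they contribute at most $C$.
\end{itemize}
With \eqref{mom}, this gives $\|\widetilde Y_v\|^2\le Cm_v\log^2m_v$.

The proposition now follows from \eqref{tele} and Bessel's inequality, applied to $\Phi$ and the orthogonal family $(\widetilde Y_v)$.
\end{proof}

\subsection{A Covering Argument}

The next estimate holds for every tiling and every rectangle $U\subset U_0$.

\begin{prop}\label{cover}
Let $m=\max_vm_v$ and $0<\eta\le\frac1{10}$. Let $\mathcal G$ be the family of tiles of side less than $\eta W$ that meet the interior of $U$, and let $|\mathcal G|$ be their total area. Then
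\[
\E M(U)\le\frac C\eta\Big(1+\frac HW\Big)+C\,\frac{|\mathcal G|}{W^2}\,m\log^2m .
\]
\end{prop}
\begin{proof}
Suppose first that no tile meets both vertical sides of $U$. Along almost every vertical line, $u$ falls from $\sigma$ to $0$ while passing through successive tiles. So $\sigma$ is at most the sum of $\osc_v$ over the tiles on that line. Integrate over the line, and use Lemma \ref{Phi} for the tiles outside $\mathcal G$. This gives
\begin{equation}\label{lines}
W\sigma\le2\sum_{v\notin\mathcal G}\min(R_v,W)+\sum_{v\in\mathcal G}R_v\osc_v ,
\end{equation}
where both sums run over tiles that meet the interior of $U$.

Go through $\mathcal G$ in order of decreasing size. Select a tile whenever doing so keeps the selected family $A_0$ separated. Every tile of $\mathcal G$ lies in $4v$ for some $v\in A_0$, so $|A_0|\ge|\mathcal G|/16$.

Repeat this with the unselected tiles. We obtain a partition of $\mathcal G$ into separated families $A_k$ with $|A_k|\le(15/16)^k|\mathcal G|$. By Cauchy--Schwarz and Proposition \ref{bessel},
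\[
\sum_{v\in\mathcal G}R_v\osc_v\le C\sum_k\big(|A_k|\,\sigma\, m\log^2m\big)^{1/2}\le C\big(|\mathcal G|\,\sigma\, m\log^2m\big)^{1/2}.
\]
Insert this in \eqref{lines}, solve for $\sigma$, and apply Lemma \ref{Phi}. The result is
\begin{equation}\label{piece}
\E M(U)\le C\Big(1+\sum_{v\notin\mathcal G}\min(R_v/W,1)+\frac{|\mathcal G|}{W^2}\,m\log^2m\Big).
\end{equation}

In general, at most $2+H/W$ tiles meet both vertical sides. They cut $U$ into rectangles to which \eqref{piece} applies, and every crossing that avoids them lies in one of these rectangles. We add up the resulting bounds.

It remains to estimate the sum over $v\notin\mathcal G$. At most $C(1+H/W)$ tiles of side greater than $W$ meet $U$. The other tiles outside $\mathcal G$ have total area at most $CW(W+H)$, and each satisfies $R_v\le R_v^2/(\eta W)$. So the sum is at most $C\eta^{-1}(1+H/W)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

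The number $m=\max_vm_v$ is finite because the tiling is finite. We first show that $m\le C$, and for this we may assume $m\ge256$.

Put $j=\lfloor\frac12\log_2m\rfloor$ and $\eta=2^{-j}$. Apply Proposition \ref{cover}, rotated when necessary, to each of the rectangles in the definition of $m_v$. These rectangles lie in $(1+\alpha)v$, and they have $W=\alpha R_v/6$ and $H\le2R_v$. Porosity therefore gives $|\mathcal G|\le Cj^{-3}W^2$. Taking the maximum over $v$, we find
\[
m\le C\,2^j+C\,j^{-3}\,m\log^2m\le C\sqrt m+\frac{Cm}{\log m}.
\]
This forces $m\le C$.

Now take any $U\subset U_0$, and use Proposition \ref{cover} with $\eta=\frac1{10}$. Since $|\mathcal G|\le CW(W+H)$, we obtain $\E M(U)\le C(1+H/W)$.

A blue vertical crossing exists exactly when there is no yellow horizontal crossing. By Lemma \ref{basic}(a) and Jensen's inequality, this has probability
\[
\E\,2^{-M(U)}\ge2^{-\E M(U)} .
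\]
The theorem is proved. \qed

\medskip\noindent
{\bf Proof of Corollary \ref{plane}.} The tiles that meet a given rectangle form an $\alpha$--porous tiling. Harris' inequality combines four long crossings into a circuit. By local finiteness there are infinitely many nested annuli, no two of which meet a common tile. Almost surely infinitely many of them contain a blue circuit, and infinitely many contain a yellow one. \qed

\section{Conclusion}

The box--crossing property of fair site percolation holds on tilings with no symmetry, with unbounded degrees, and with arbitrarily many length scales. Its constants depend only on a local condition on areas. Three matters remain.

\medskip
1. We have not proved Benjamini's conjecture in full. Propositions \ref{bessel} and \ref{cover} hold for all tilings. But if a tile is surrounded only by far smaller ones, they bound $m$ by a multiple of $m\log^2m$, which gives no information. This is the only place where porosity enters.

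2. We say nothing about scaling limits. Porous tilings may contain macroscopic tiles, so Cardy's formula cannot hold for the class as a whole. It is natural to ask whether it holds in suitable coordinates when the largest tile shrinks to zero.

3. The argument uses exact color symmetry throughout. It therefore does not reach the full bond--triangular family of \cite{CL}, or models without self--duality.

\section{Appendix: Standard Facts about Crossings}

\begin{lemma}\label{basic}
Let $M=M(U)$.

\emph{(a)} There are $M$ disjoint horizontal crossings, ordered from bottom to top, whose colors are independent and fair given $M$. A yellow horizontal crossing exists if and only if one of these is yellow.

\emph{(b)} We have $\E M^4\le C(1+\E M)^4$.

\emph{(c)} In the setting of Section 3, $X$ is at most $C$ plus the sum of the crossing numbers whose means appear in $m_v$.
\end{lemma}
\begin{proof}
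(a) Take the lowest monochromatic crossing, then the lowest one above it, and so on. This greedy sequence has length $M$. Each member is determined by the colors on and below it.

Reversing all colors above one member preserves the sequence and reverses the colors of the later members. These maps, together with the global reversal, preserve the measure and act transitively on color sequences.

If all members are blue, a yellow crossing would be disjoint from each of them. That would contradict the maximality of $M$.

(b) Let $M_b$ be the largest number of disjoint blue crossings, and let $k=\lfloor2\E M\rfloor+1$. Markov's inequality gives $\PP(M_b\ge k)\le\frac12$. The van den Berg--Kesten inequality \cite{BK} then gives $\PP(M_b\ge\ell k)\le2^{-\ell}$. The same bound holds for yellow.

(c) An arc that crosses one of the two annuli contains a crossing of one of the eight rectangles across its thickness. Between two consecutive disjoint arcs of $\omega$ crossing a rectangle there is a monochromatic path of cells. These paths are disjoint, because cells meet the rectangle in convex sets. At most three of them use $\mathcal A$, $\mathcal B$ or $\mathcal S$.
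\end{proof}

\end{document}
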